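\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tb}{\bar t}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Extremal graphs for disjoint cliques of arbitrary sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tur\'an number $\ex(n,H)$ is the largest size of a graph of order $n$ with no copy of $H$. We determine it when $H$ is a vertex-disjoint union of cliques, for any number of cliques, any clique sizes and every $n$. Arbitrary sizes had previously been treated for at most three cliques. The case $H=K_1\cup K_2\cup\dots\cup K_k$ solves a problem studied by Busolini and Erd\H{o}s in 1977. For this $H$, we show that the Tur\'an graph becomes extremal at $n=(16/27+o(1))k^2$.
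\end{abstract}

\section{Introduction}

For a graph $H$, write $\ex(n,H)$ for the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. Let $T(n,q)$ be the complete $q$-partite graph on $n$ vertices with classes as equal as possible, let $t(n,q)$ be its size, and put $\tb(n,q)=\binom n2-t(n,q)$. Tur\'an \cite{Tu} proved that $\ex(n,K_{q+1})=t(n,q)$. We use $\cup$ for disjoint union and $+$ for join. If several equal cliques are forbidden and $n$ is large, the answer is classical.

\begin{theorem}[Moon \cite{Mo}, Simonovits \cite{Si}]
Fix $m\ge1$ and $r\ge2$. For all sufficiently large $n$, the graph $K_{m-1}+T(n-m+1,r-1)$ is extremal for the union of $m$ disjoint copies of $K_r$.
\end{theorem}

Other constructions win when the cliques are to cover a large part of the vertex set. Erd\H{o}s and Gallai \cite{EG} settled the case $r=2$. Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} settled $r=3$ for large $n$ and all $m$, and Hou, Hu, Liu and Zhang \cite{HHLZ} solved $r=4$ up to an error $O(n)$. The cases $m=2,3,4$ were solved in \cite{CLY}, \cite{ZY3} and \cite{KPZ}, respectively.

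Less is known for cliques of different sizes. Busolini and Erd\H{o}s \cite{BE} considered the problem of finding $\ex(n,K_1\cup\dots\cup K_k)$. They showed that it equals $t(n,k-1)$ once $n$ exceeds a constant multiple of $k^2$, and that it is larger when $k$ is large and $n$ is close to $\binom{k+1}2$. Two cliques of different sizes were studied in \cite{Hu,Luo,ZY2}, and three cliques of arbitrary sizes were recently treated by Kostochka, Peng, Xiang and Zhang \cite{KPXZ}. We know of no general result for four or more cliques that covers all $n$.

We solve the problem for every union of cliques. Let $H$ be such a graph, with at least one edge, and let $n\ge|V(H)|$. List the orders of its components and append $n-|V(H)|$ ones. This gives a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$. For $1\le q<\lambda_1$, put
\[
m_q=1+\sum_i\min\{\lambda_i,q\},\qquad
x_q=\sum_{i:\,\lambda_i>q}(\lambda_i-q+1)-1,\qquad
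y_q=1+|\{i:\lambda_i\le q\}|.
\]
Let $f(\lambda)$ be the least of the following numbers, over all $1\le q<\lambda_1$:
\[
\tb(m_q,q);\qquad
\tb(n,q)-\binom{x_q}2\ \ \text{if } q\ge2,\ qx_q\le n;\qquad
y_qn-q\binom{y_q+1}2\ \ \text{if } qy_q<n.
\]

\begin{theorem}\label{main}
Let $H$ be a vertex-disjoint union of cliques with at least one edge. For every $n\ge|V(H)|$,
\[
\ex(n,H)=\binom n2-f(\lambda).
\]
\end{theorem}

This solves the problem of Busolini and Erd\H{o}s for all $n$ and $k$. It also locates the transition between their two results.

\begin{theorem}\label{second}
Let $k\ge3$ and $H_k=K_1\cup K_2\cup\dots\cup K_k$. If $n\ge\frac{16}{27}k^2+5k$, then $\ex(n,H_k)=t(n,k-1)$. If $\eta>0$ is fixed, $k$ is large and $\binom{k+1}2\le n\le(\frac{16}{27}-\eta)k^2$, then $\ex(n,H_k)>t(n,k-1)$.
\end{theorem}

The plan of the proof resembles that of Yuan's work on odd wheels \cite{Yu}, which uses the progressive induction of Simonovits \cite{Si}. One deletes a vertex or a small block and compares the loss with the decrease of the conjectured extremal function. If no deletion helps, the graph is rigid enough for a direct count. Our comparisons are exact, so ordinary induction suffices and $n$ need not be large. The main difficulty with unequal sizes is that constructions with very different values of $q$ can tie, and a deletion has to respect all of them. Our exchanges between independent sets are in the spirit of proofs of the Hajnal--Szemer\'edi theorem \cite{HS,KK} and of \cite{KPZ}. The only result used without proof is Tur\'an's theorem. We exhibit extremal graphs but do not classify all of them.

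Section 2 describes the constructions and compares their sizes. Section 3 contains the lemmas on independent sets. Theorems \ref{main} and \ref{second} are proved in Sections 4 and 5.

\section{Extremal graphs for disjoint cliques}

We work with complements. An $n$-vertex graph is {\it bad} for $\lambda$ if its vertex set has no partition into independent sets whose sizes are the parts of $\lambda$. Theorem \ref{main} says that the least size of a bad graph is $f(\lambda)$. The following graphs, defined for $1\le q<\lambda_1$, extend the constructions for equal sizes in \cite{ABHP,HHLZ,Mo}.

\begin{itemize}
\item A graph of {\it type $A_q$} consists of $q$ disjoint cliques of total order $m_q$ and $n-m_q$ isolated vertices.
\item For $q\ge2$, a graph of {\it type $B_q$} is an $n$-vertex disjoint union of $q-1$ cliques and a split graph $K_z+\overline K_{x_q}$, where $z\ge0$.
\item If $qy_q<n$, then $C_q$ is the disjoint union of $q-1$ copies of $K_{y_q}$ and $K_{y_q}+\overline K_{n-qy_q}$.
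\end{itemize}

The $q$ cliques in the first item and the $q-1$ cliques in the second are called {\it plain}; they may be empty. Let $A_q$ be the graph of type $A_q$ whose plain cliques are as equal as possible. If $qx_q\le n$, let $B_q$ be the graph of type $B_q$ whose $q$ pieces are as equal as possible, the split graph being a largest one. The graphs $A_q,B_q,C_q$ are the {\it models} for $\lambda$. Their sizes are the three expressions in the definition of $f(\lambda)$. Let $f_0(\lambda)$ be the least size of a model $A_q$ or $B_q$.

Let $\lambda^-$ be obtained from $\lambda$ by replacing its smallest part $r\ge2$ with the two parts $r-1$ and $1$.

\begin{proposition}\label{basic}
(i) Every model is bad.

(ii) Every graph of type $A_q$ or $B_q$ has at least $f_0(\lambda)$ edges.

(iii) If $\lambda^-$ has a part larger than $1$, then $f_0(\lambda)\le f_0(\lambda^-)$ and $f(\lambda)\le f(\lambda^-)$.
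\end{proposition}

\begin{proof}
(i) In $A_q$, an independent set of size $\lambda_i$ contains at most $\min\{\lambda_i,q\}$ of the $m_q$ clique vertices. In $B_q$ and $C_q$, an independent set meeting the clique of the split graph has at most $q$ vertices. So in $B_q$ a set of size $\lambda_i>q$ uses at least $\lambda_i-q+1$ vertices of $\overline K_{x_q}$, and in $C_q$ we would need $y_q$ parts of size at most $q$.

(ii) For type $A_q$, use convexity. For type $B_q$, the size is $\sum\binom c2-\binom{x_q}2$, summed over the orders $c$ of the $q$ pieces. If $qx_q\le n$, this is at least $e(B_q)$. Otherwise it is least when $z=0$, and is then at least $e(A_{q-1})$, because
\begin{equation}\label{nx}
n-x_q=m_{q-1}+|\{i:\lambda_i=q\}|.
\end{equation}

(iii) From $\lambda^-$ to $\lambda$, the numbers $m_q$ and $y_q$ do not increase, and $x_q$ does not decrease. The function $yn-q\binom{y+1}2$ increases while $qy<n$. So each model for $\lambda^-$ is at least as large as the corresponding model for $\lambda$, if the latter exists. It can fail to exist only for $B_q$, when $x_q$ rises above $n/q$. Then the model for $\lambda^-$ has at least $\tb(n-\lfloor n/q\rfloor,q-1)$ edges, which is at least $\tb(m_{q-1},q-1)$ by (\ref{nx}).
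\end{proof}

Add a new vertex to each of $s$ plain cliques of a graph of type $A_q$ or $B_q$. The result has the same type, for the partition with an extra part $s$. The number of new edges is the total order of these cliques. If $s=1$, the new vertex may instead be added to $K_z$, which creates $z+x_q$ edges. We call these operations {\it enlarging}. By Proposition \ref{basic}(ii), they give upper bounds on $f_0$ for the larger partition.

For a part size $s\ge2$, let $\kappa(s)$ be the number of parts of size at least $s$, and let $y(s)-1$ be the number of smaller parts. Thus $e(A_1)=\binom{\kappa(s)+y(s)}2$.

\begin{proposition}\label{propC}
Suppose that $e(C_q)<e(A_1)$, and let $s$ be the smallest part larger than $q$. Then $s(y(s)+1)\le\kappa(s)+1$.
\end{proposition}

\begin{proof}
Write $y=y(s)=y_q$ and $\kappa=\kappa(s)$. We have
\begin{equation}\label{CA}
e(C_q)-e(A_1)=y\theta-\binom\kappa2,\qquad\text{where }\theta=n-y-\kappa-\frac{(q-1)(y+1)}2 .
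\end{equation}
Also $n\ge s\kappa+y-1$ and $n\ge qy+1$. These imply $\theta\ge(\kappa-1)/2$: use the first bound if $q=1$, and the average of the two if $q\ge2$. Hence $y\le\kappa-1$. The first bound gives $\theta\ge(s-1)(\kappa-1)-(s-2)(y-1)/2$, so $y\theta\ge(\kappa-1)(sy+s-2)/2$. Therefore $sy+s-2<\kappa$.
\end{proof}

We read $\binom a2$ as $a(a-1)/2$ for every integer $a$. Let $\psi_h(a)$ be the minimum of $\sum_{i=1}^h\binom{a_i+1}2$ over integers $a_i$ with sum at least $a$. It is zero for $a\le0$. For $a\ge1$, it is the sum of the $a$ smallest terms among $h$ copies of the sequence $1,2,3,\dots$. It is non-decreasing in $a$ and non-increasing in $h$, and $\psi_h(a)-\psi_h(a-h)=a$ for $a\ge0$. From
\begin{equation}\label{id}
\binom c2-(2\kappa-1)(c-\kappa)=\binom{c-2\kappa+1}2=\binom{2\kappa-c}2
\end{equation}
we obtain
\begin{equation}\label{tbar}
\tb(d+h\kappa,h)=(2\kappa-1)d+\psi_h(d-h\kappa)+\psi_h(h(\kappa-1)-d).
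\end{equation}

The next three propositions share the following notation. Let $r\ge2$, and let $\lambda$ have $\kappa\ge1$ parts of size at least $r$ and $d-1$ smaller parts. Let $P$ be a model $A_q$ or $B_q$, with plain cliques of orders $c_1\le\dots\le c_h$. Put $R_i=c_1+\dots+c_i$, and put $z=0$ if $P=A_q$.

\begin{proposition}\label{near}
(i) If $q\le r$ and $1\le\ell\le h$, then $e(P)\ge(2\kappa-1)d+\psi_\ell(\ell(\kappa-1)-d)$.

(ii) Suppose that $q<r$ and that all parts smaller than $r$ equal $1$. With $\Lambda=\sum_{i\le\kappa}(\lambda_i-r)$,
\[
e(P)\ge(2\kappa-1)d+\psi_h(d-h\kappa-z)+\binom z2+z\bigl(\Lambda+(r-1-q)\kappa\bigr).
\]
\end{proposition}

\begin{proof}
(i) The minimum defining $\psi_h(h(\kappa-1)-d)$ is attained with all $a_i\le\kappa-1$, so it suffices to treat $\ell=h$. Put $d^*=R_h-h\kappa$. If $d^*\ge d$, use (\ref{tbar}). Otherwise $P=B_q$, and by (\ref{id}) its plain cliques have at least $(2\kappa-1)d^*+\psi_h(h(\kappa-1)-d)$ edges.

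Let $\kappa_0$ be the number of parts equal to $r$ if $q=r$, and let $\kappa_0=0$ if $q<r$. Then $\kappa_0<\kappa$ and $x_q\ge2(\kappa-\kappa_0)-1$. By (\ref{nx}), $z-\kappa_0\ge d-d^*$. The split graph supplies the remaining edges, since
\[
\binom z2+x_qz\ge(2\kappa-1)(z-\kappa_0)+\binom{z-2\kappa_0}2+2\kappa_0(\kappa-\kappa_0-1)\ge(2\kappa-1)(d-d^*).
\]

(ii) Here $R_h+z=d+h\kappa$ and $x_q=2\kappa-1+\Lambda+(r-1-q)\kappa$. Apply (\ref{id}) to each plain clique.
\end{proof}

If $q>r$, then $h\ge r$. Since $\lambda_1>h$, we also have
\begin{equation}\label{mass}
R_h+z\ge m_h\ge d+r\kappa+h-r.
\end{equation}

\begin{proposition}\label{far}
Let $q>r>\ell\ge1$ and $d\le\ell(\kappa-1)$. If $e(P)<\tb(d+\ell\kappa,\ell)$, then $R_r+R_\ell\le2(d+\ell\kappa)$.
\end{proposition}

\begin{proof}
Split $M=d+\ell\kappa$ into integers $b_1\le\dots\le b_\ell$ that are as equal as possible. The hypothesis gives $R_\ell<M$, so $c_i\le b_i\le2\kappa-1$ for $i\le\ell$. Let $\beta$ be the point of the interval $[c_\ell,c_r]$ nearest to $\kappa$. Then
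\[
2\binom{c_i}2\ge
\begin{cases}
2\binom{b_i}2+(2\kappa-2+\beta)(c_i-b_i)&\text{if } i\le\ell,\\
(\kappa-1)c_i+\beta(c_i-\kappa)&\text{if }\ell<i\le r,\\
\beta(c_i-1)&\text{if } i>r.
\end{cases}
\]
The middle line is $(c_i-\beta)(c_i-\kappa)\ge0$. The split graph, if present, is a largest piece and so has at least $\beta z/2$ edges. Summing gives
\[
2e(P)\ge2\tb(M,\ell)+(\kappa-1)(R_r+R_\ell-2M)+\beta(R_h+z-d-r\kappa-h+r).
\]
The last term is non-negative by (\ref{mass}), so the middle term is negative.
\end{proof}

\begin{proposition}\label{pure}
Let $d\le\kappa$ and $e(P)<\binom{\kappa+d}2$. Then $q>r$. If $d=1$, then $R_r\le\kappa+1$. Moreover, $R_r\le\kappa+2d$ whenever
\begin{equation}\label{cond}
\kappa-1+\frac{d(\kappa+2d+1)}r\ge d(d+1).
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{near}(i) with $\ell=1$, together with (\ref{tbar}), shows that $q>r$. Apply the Cauchy--Schwarz inequality to $c_1,\dots,c_r$, and note that every other piece has order at least $R_r/r$. With (\ref{mass}), this gives
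\[
(\kappa+d)(\kappa+d-1)>2e(P)\ge\frac{R_r}r(R_h+z-h)\ge R_r\Bigl(\kappa-1+\frac dr\Bigr).
\]
Under (\ref{cond}), this excludes $R_r\ge\kappa+2d+1$. If $d=1$ and $2r\le\kappa+2$, it excludes $R_r\ge\kappa+2$. The case $d=1$, $2r>\kappa+2$ cannot occur, since then $e(P)\ge R_h+z-h\ge1+r(\kappa-1)\ge\binom{\kappa+1}2$.
\end{proof}

\section{Lemmas for Theorem \ref{main}}

For a vertex set $X$, let $D(X)$ be its degree sum, and let $\partial(X)$ be the number of edges meeting it. For disjoint $X$ and $W$, let $e(X,W)$ count the edges between them. We say that $X$ {\it dominates} $W$ if every vertex of $W$ has a neighbour in $X$. A vertex outside $W$ {\it misses} $W$ if it has no neighbour there.

\subsection{Lemma of exchange}

\begin{lemma}\label{exch}
Let $S,I,W$ be disjoint independent sets with $|S|,|I|<|W|$. Suppose that their union does not contain two disjoint independent sets of sizes $|S|+1$ and $|W|$.

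(i) If a vertex of $I$ misses $W$, then $S$ dominates $W$.

(ii) If $S$ dominates $W$, then $e(S,W)+e(I,W)\ge|W|+|I|-1$.

(iii) In every case, $e(S,W)+e(I,W)\ge2|I|$.
\end{lemma}

\begin{proof}
Suppose that exactly $z$ vertices of $I$ miss $W$. They can replace any $W'\subseteq W$ with $|W'|\le z$. Such a set $W'$ therefore has at least $|W'|$ neighbours in $S$, as otherwise it could be exchanged into $S$ to enlarge $S$. This proves (i).

For (ii), take a component of the bipartite graph between $S$ and $W$ with $s$ vertices in $S$ and $w>s$ vertices in $W$. By the first paragraph, $s\ge z$. The component has at least $w+s-1$ edges, so $e(S,W)\ge|W|+z-1$. Also $e(I,W)\ge|I|-z$.

For (iii), by (ii) we may assume that some $v\in W$ misses $S$. Consider a component of the bipartite graph between $I$ and $W$, with sides $I'\ne\emptyset$ and $W'$. The set $W^*=(W\setminus W')\cup I'$ is independent. If $|W'|<|I'|$, then $S\cup\{v\}$ and $W^*\setminus\{v\}$ contradict the hypothesis. If $|W'|>|I'|$, the component has at least $2|I'|$ edges. If $|W'|=|I'|$, it has at least $2|I'|-1$ edges, and $S$ dominates $W'$ because $W^*$ can replace $W$. Now sum over the components.
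\end{proof}

Let $\lambda$ consist of parts $\lambda_1\ge\dots\ge\lambda_{k+1}=r\ge2$ and $d-1$ ones. Suppose that $F$ is bad for $\lambda$ but not for $\lambda^-$. Then $V(F)$ splits into independent sets $W_1,\dots,W_k,S$ of sizes $\lambda_1,\dots,\lambda_k,r-1$ and a set $U$ of size $d$. We call this a {\it frame}, and we call $W_1,\dots,W_k$ its {\it classes}.

Since $F$ is bad, $S\cup U$ has no independent $r$-set. In particular, $S$ dominates $U$. For the same reason, Lemma \ref{exch} applies to $S$, any independent $I\subseteq U$ and any class.

\begin{lemma}\label{frame}
In a frame, let $I$ be a maximal independent subset of $U$, let $i=|I|$, and let $b$ be the number of classes dominated by $S$.

(i) $D(S)+D(I)\ge2d+\sum_W\bigl(e(S,W)+e(I,W)\bigr)\ge2d+2ik$, where $W$ runs over the classes.

(ii) $\partial(S\cup I)\ge2d+(2k-1)i+(r-1-i)b$.

(iii) If $d\ge(r-1)k$, then some vertex of $S\cup U$ has degree at least $k+d/(r-1)$.
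\end{lemma}

\begin{proof}
We have $e(S,U)\ge d$, $e(I,U\setminus I)\ge d-i$ and $e(I,S)\ge i$. With Lemma \ref{exch}, these give (i) and (ii). For (iii), put $s=r-1\ge i$ and observe that
\[
2d+2ik-(s+i)(k+d/s)=(s-i)(d/s-k)\ge0.\qedhere
\]
\end{proof}

\subsection{Other lemmas}

\begin{lemma}\label{walk}
Suppose that a graph has an independent $r$-set, and that some independent set of size at most $r$ lies in none. Then there are an independent $r$-set $T$ and a vertex $u$ with at least two neighbours in $T$ such that $T\cup\{u\}$ dominates all other vertices.
\end{lemma}

\begin{proof}
Let $J$ be a minimal independent set of size at most $r$ that does not extend, and let $u\in J$. Choose an independent $r$-set $T\supseteq J\setminus\{u\}$ with as few neighbours of $u$ as possible. There are at least two, since $J$ does not extend. A vertex missing $T\cup\{u\}$ could replace one of them.
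\end{proof}

The next bound is due to Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP2}. We include a short proof.

\begin{lemma}\label{stuck}
Let $q\ge1$. If an $n$-vertex graph has $m$ vertices that lie in no independent $(q+1)$-set, then it has at least $mn-q\binom{m+1}2$ edges.
\end{lemma}

\begin{proof}
Call the bound $\gamma(n,m)$, so that $\gamma(n,m)=n-q+\gamma(n-q,m-1)$. We use induction on $m$. Let $v$ be one of the $m$ vertices. Let $J$ be maximal among the independent sets that contain $v$ and avoid the other $m-1$. If $|J|=q$, then $\partial(J)\ge n-q$. If $|J|<q$, then $\partial(J)\ge n-q-(m-1)$, while $\gamma(n-|J|,m-1)\ge\gamma(n-q,m-1)+m-1$. In both cases, delete $J$ and apply induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{basic}(i), it remains to show that every bad graph has at least $f(\lambda)$ edges. Suppose that $F$ is bad for $\lambda$ and $e(F)<f(\lambda)$. Choose $n$ as small as possible, and then let $\lambda$ have as many parts as possible.

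Let $\lambda$ consist of $\lambda_1\ge\dots\ge\lambda_{k+1}=r\ge2$ and $d-1$ ones. Tur\'an's theorem gives $k\ge1$. By Proposition \ref{basic}(iii), $F$ is not bad for $\lambda^-$, so it has a frame $(W_1,\dots,W_k,S,U)$. Put $\Lambda=\sum_{i\le k}(\lambda_i-r)$, so that $n=r(k+1)+\Lambda+d-1$.

We repeatedly use the following argument. Delete from $F$ disjoint independent sets whose sizes are some of the parts of $\lambda$. The remaining graph $F'$ is bad for the remaining partition $\lambda'$, so some model $P$ for $\lambda'$ has $e(P)\le e(F')$. If $P$ can be enlarged back to $\lambda$ with at most $e(F)-e(F')$ new edges, then $f(\lambda)\le e(F)$, a contradiction.

Call $\lambda'$ {\it ordinary} if $f(\lambda')=f_0(\lambda')$. In that case we may take $P$ to be some $A_q$ or $B_q$. Write $\lambda(d',k')$ for the partition with parts $\lambda_1,\dots,\lambda_{k'+1}$ and $d'-1$ ones. By Proposition \ref{propC}, it is ordinary if $d'\ge\max\{k',1\}$.

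Call a part size $s\ge2$ of $\lambda$ {\it critical} if one of the following holds:
\begin{itemize}
\item $y(s)=1$;
\item $s=r$ and $s\,y(s)\le\kappa(s)+1$;
\item $s>r$ and $s\max\{y(s)-1,2\}\le\kappa(s)+1$.
\end{itemize}
If no size is critical, then $d\ge2$, and Proposition \ref{propC} shows that $\lambda(d-1,k)$ and $\lambda(d-1,k-1)$ are ordinary. Indeed, passing to either partition lowers $y(r)$ by one, lowers every other $y(s)$ by at most two, and does not raise any $\kappa(s)$.

\head{Case 1.} $d>(r-1)k$.

Put $s=r-1$ and $M=d-1+s(k+1)$. Lemma \ref{frame}(iii) gives a vertex $v$ of degree at least
\[
k+\lceil d/s\rceil=\lfloor M/s\rfloor=\tb(M+1,s)-\tb(M,s).
\]
Since $e(F)<e(A_s)=\tb(M+1,s)$, the ordinary partition $\lambda(d-1,k)$ has a model $P=A_q$ or $B_q$ with $e(P)\le e(F-v)<\tb(M,s)$.

Suppose that $P$ has $h<s$ plain cliques. Since $\binom z2=\psi_1(z-1)$, Proposition \ref{near}(ii) and (\ref{tbar}) give
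\[
e(P)\ge(2k+1)(d-1)+\psi_{h+1}\bigl(d-2-h(k+1)\bigr)\ge\tb(M,s),
\]
which is false. So $h\ge s$, and the smallest plain clique has order at most $\lfloor M/s\rfloor$. Enlarging it gives a contradiction.

\head{Case 2.} $d\le(r-1)k$, and either $d>k$ or no size is critical.

Here $d\ge2$. Define $j\ge0$ by $jk<d\le(j+1)k$, and put
\[
\ell=j+1\le r-1,\qquad a=d-j(k+1),\qquad a'=\ell k-d\ge0.
\]
Thus $k=a+a'+j$. The partitions $\lambda(d-1,k)$ and $\lambda(d-1,k-1)$ are ordinary, and so is $\lambda(d-\ell,k-1)$ if $d>\ell$. Define
\[
\varphi(x)=
\begin{cases}
+\infty&\text{if } j=0,\\
\psi_j(x)&\text{if } j\ge1,\ r\ge j+3,\\
\min_{z\ge0}\bigl\{\psi_j(x-z)+\binom z2+z\Lambda\bigr\}&\text{if } j\ge1,\ r=j+2.
\end{cases}
\]
Let $E(x,x')=\min\{\varphi(x),\psi_\ell(x')\}$, which is non-decreasing in both variables, and let
\[
L(d',k')=(2k'+1)d'+E\bigl(d'-j(k'+1),\ \ell k'-d'\bigr).
\]
By (\ref{id}), the value $L(d,k)$ is the size of a graph of type $A_j$, $A_\ell$ or $B_\ell$. Hence $e(F)<L(d,k)$. By (\ref{tbar}), $L(d',k')\le\tb(d'+\ell(k'+1),\ell)$. Moreover, for $k'\in\{k-1,k\}$,
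\begin{equation}\label{isfar}
\text{a model $A_q$ or $B_q$ for $\lambda(d',k')$ with fewer than $L(d',k')$ edges has $q>r$.}
\end{equation}
To see this, suppose that $q\le r$. If the model has at least $\ell$ plain cliques, or if $d'\ge\ell k'$, apply Proposition \ref{near}(i). Otherwise $q\le\ell<r$, and we apply Proposition \ref{near}(ii). When $r\ge j+3$, the coefficient of $z$ there is at least $k'+1$, which exceeds every increment of $\psi_j$ up to the argument $d'-j(k'+1)<k'$.

Put $\eps=E(a,a')-E(a-1,a')\ge0$. Suppose that $\eps\ge1$, so that $j,a\ge1$. The number $\varphi(a)$ is the sum of the $a$ smallest terms among $j$ copies of $1,2,3,\dots$ and, if $r=j+2$, one copy of $\Lambda,\Lambda+1,\dots$. The last of these terms is at least $\eps$. Hence all terms smaller than $\eps$ occur in $\varphi(a-1)$, and $\psi_\ell(a')>\varphi(a-1)\ge\psi_j(j(\eps-1))$. It follows that, when $\eps\ge1$,
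\begin{equation}\label{aa}
a,a'\ge j(\eps-1)+1,\qquad\text{and}\qquad a-1\ge j(\eps-1)+\eps-\Lambda\ \text{ if } r=j+2.
\end{equation}

\head{Claim 1.} $\Delta(F)\le2k+\eps$.

\begin{proof}
Suppose that $v$ has degree at least $2k+1+\eps\ge L(d,k)-L(d-1,k)$. Deleting $v$ gives a model with fewer than $L(d-1,k)\le\ell\binom{2k+1}2$ edges. By (\ref{isfar}) it has at least $r>\ell$ plain cliques, so one of them has order at most $2k$. Enlarging that clique gives a contradiction.
\end{proof}

\head{Claim 2.} Every independent set of size at most $r$ lies in an independent $r$-set.

\begin{proof}
If $r=j+2$, then $(r-1)(\Delta(F)+1)<n$. This follows from Claim 1, using $d>jk$ if $\eps=0$ and (\ref{aa}) if $\eps\ge1$. So independent sets extend greedily.

Let $r\ge j+3$, and suppose that the claim fails. For $T$ and $u$ as in Lemma \ref{walk},
\[
\partial(T\cup\{u\})\ge n-r+1\ge d+(j+3)k=2d+2k+a'>L(d,k)-L(d-1,k-1).
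\]
The last step uses $\psi_\ell(a')-\psi_\ell(a'-j)\le a'$. By (\ref{isfar}), deleting $T\cup\{u\}$ gives a model with $q\ge r+1$. Add one vertex to each of $r+1$ different pieces, at least $r$ of them plain. This creates at most $n-r-1$ edges, a contradiction.
\end{proof}

\head{Claim 3.} If $T$ is independent, $|T|\le r$ and $|J|\le\ell$, then $\partial(T\cup J)\le2d+(2k-1)\ell+\eps-1$.

\begin{proof}
By Claim 2, we may assume that $T$ and $J$ are disjoint and have sizes $r$ and $\ell$. If the bound fails, deleting them leaves fewer than $L(d-\ell,k-1)$ edges. If $d=\ell$, then $k=1$ and $L(0,0)=0$, which is absurd. Otherwise we obtain a model with $q>r$, by (\ref{isfar}). Enlarge its $r$ smallest plain cliques, and then enlarge the $\ell$ smallest of these again. By Proposition \ref{far}, the number of new edges is
\[
R_r+R_\ell+\ell\le2(d-\ell+\ell k)+\ell=2d+(2k-1)\ell,
\]
a contradiction.
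\end{proof}

\head{Subcase 2.1.} $\eps=0$.

Let $I$ be a largest independent subset of $U$, and let $i,b$ be as in Lemma \ref{frame}. We change $I$ into an $\ell$-set $J\subseteq U$, one vertex at a time.

If $i>\ell$, remove vertices. Each has degree at most $2k$ and a neighbour in $S$, so each removal lowers $\partial(S\cup J)$ by at most $2k-1$.

If $i<\ell$, add vertices. While $|J|\le j$, the set $U\setminus J$ has more than $j(k-1)$ vertices and independence number at most $j$. So one of its vertices has at least $k-1$ neighbours in it. That vertex misses at most $b$ classes, so adding it raises $\partial(S\cup J)$ by at least $2k-1-b$.

Since $\ell\le r-1$, Lemma \ref{frame}(ii) gives $\partial(S\cup J)\ge2d+(2k-1)\ell$ in every case. This contradicts Claim 3.

\head{Subcase 2.2.} $\eps\ge1$.

By (\ref{aa}), $k\ge2j(\eps-1)+3$. Keep $I_0=S$ fixed. Choose the classes, and a partition of $U$ into independent sets $I_1,I_2,\dots$, so that the sequence of sizes $(i_1,i_2,\dots)$ is lexicographically largest.

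For $0\le l<m$, the set $I_l$ then dominates $I_m$, and Lemma \ref{exch} applies to $I_l$, $I_m$ and any class. For $m\ge1$, the set $I_m$ is a largest independent subset of $U_m=\bigcup_{l\ge m}I_l$. For a class $W$, write $e_l(W)=e(I_l,W)$.

Suppose first that $i_1\le j$. Apply Lemma \ref{frame}(iii) in $F-S$, with $I_1$ and $U_2$ in the roles of $S$ and $U$. Adding a neighbour in $S$, we find a vertex of degree at least $k+d/j=2k+1+a/j$. By (\ref{aa}), this contradicts Claim 1. Hence $i_1\ge\ell$.

Put $\bar e(W)=(e_0(W)+e_1(W))/2$, so that $\bar e(W)\ge i_1$. If $m\ge2$, $I_m\subseteq J\subseteq U_m$ and $|J|<r$, then
\begin{equation}\label{three}
\bar e(W)+e(J,W)\ge i_1+|J|.
\end{equation}
This is clear if no vertex of $J$ misses $W$. If a vertex of $J\setminus I_m$ does, then $I_0,I_1,I_m$ all dominate $W$, and the left side is at least $2r$. If only vertices of $I_m$ do, apply Lemma \ref{exch}(ii) to $I_0,I_m$ and to $I_1,I_m$.

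For $J\subseteq U_2$, let $\partial'(J)$ count the edges of $F[U_2]$ that meet $J$. Each of $I_0$ and $I_1$ meets at least $d$ edges inside $S\cup U$, and each dominates $J$. Therefore
\begin{equation}\label{avg}
\frac{\partial(I_0\cup J)+\partial(I_1\cup J)}2\ge d+|J|+\partial'(J)+\sum_W\bigl(\bar e(W)+e(J,W)\bigr).
\end{equation}
If $|J|=\ell$ and (\ref{three}) holds for every class, then Claim 3 gives
\begin{equation}\label{star}
(i_1-\ell)k+2\ell+\partial'(J)-d\le\eps-1.
\end{equation}

\head{Claim 4.} $i_1=\ell$.

\begin{proof}
Suppose that $i_1>\ell$. If $i_2\ge\ell$, let $J$ be a uniformly random $\ell$-subset of $I_2$. Inequality (\ref{three}) holds in expectation, being a convex combination of the inequalities for $\emptyset$ and $I_2$. So (\ref{star}) holds in expectation too. The mean of $\partial'(J)$ is at least $\ell(d-i_1-i_2)/i_2\ge\ell d/i_1-2\ell$. Thus
\[
\eps-1\ge(i_1-\ell)\Bigl(k-\frac d{i_1}\Bigr)\ge\frac{k+a'}{j+2}>\frac{3j(\eps-1)}{j+2}\ge\eps-1,
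\]
which is impossible.

If $i_2\le j$ and $|U_2|\ge\ell$, take an $\ell$-set $J$ with $I_2\subseteq J\subseteq U_2$. Then $\partial'(J)\ge d-i_1-j$. The left side of (\ref{star}) is at least $(i_1-\ell)(k-1)+1\ge k$, again a contradiction.

Finally, let $|U_2|\le j$. By (\ref{three}) and (\ref{avg}), $\partial(I_l\cup U_2)\ge d(k+1)$ for some $l\in\{0,1\}$. Since $e(F)\ge d+2i_1k>d(k+1)$, adding at most one vertex makes this set meet at least $d(k+1)+1$ edges. Using $\eps\le a$, we have
\[
d(k+1)+1-\bigl(2d+(2k-1)\ell+\eps\bigr)\ge j(k^2-2k)+a(k-2)-2k+2\ge k(k-3)\ge0.
\]
This contradicts Claim 3.
\end{proof}

Let $I_1,\dots,I_g$ be the sets of size $\ell$, and let $u=|U_{g+1}|=d-g\ell$. We show that $u\le j\eps$. This is clear if $u\le j$. Otherwise $U_{g+2}$ is non-empty, has at least $u-j$ vertices, and has independence number at most $j$. So it contains a vertex $v$ with at least $u/j-2$ neighbours in it. Take an $\ell$-set $J$ with $I_{g+1}\cup\{v\}\subseteq J\subseteq U_{g+1}$. Then
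\[
\partial'(J)\ge(g-1)\ell+(u-j)+(u/j-2),
\]
and (\ref{star}) gives $u\le j\eps$. By (\ref{aa}), $g\ell\ge d-j\eps>jk$. Hence
\begin{equation}\label{gbig}
g>k/2\ge j(\eps-1)+3/2.
\end{equation}

We now count the edges of $F$ directly. Call a class $W$ {\it tight} if at least two of $I_1,\dots,I_g$ have at most $\ell$ neighbours in $W$. Let $c$ be the number of classes that are not tight. Any two of $e_0(W),\dots,e_g(W)$ have sum at least $2\ell$. If $W$ is not tight, then at least $g-1$ of them exceed $\ell$. Therefore
\begin{equation}\label{tight}
\sum_{l=0}^ge_l(W)\ge
\begin{cases}
(g+1)\ell&\text{for every class }W,\\
(g+1)\ell+g-1&\text{if $W$ is not tight.}
\end{cases}
\end{equation}
For $0\le l<m\le g$, the set $I_l\cup I_m$ meets at least $2d-\ell$ edges inside $S\cup U$, because each of $I_1,\dots,I_g$ is a largest independent subset of $U$. So Claim 3 gives $\sum_W(e_l(W)+e_m(W)-2\ell)\le\eps-1$. Averaging over $l$ and $m$ yields $2c(g-1)/(g+1)\le\eps-1$. By (\ref{gbig}), $g\ge2$, and $g\ge3$ if $\eps\ge2$. Hence $c\le\eps-1$, and at least three classes are tight.

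Next, every class satisfies $e(S\cup U,W)\ge d+\ell$, with an extra $g-1$ if $W$ is not tight. This follows from (\ref{tight}) if no vertex of $U_{g+1}$ misses $W$. Otherwise, let $m>g$ be the last index such that a vertex of $I_m$ misses $W$. By Lemma \ref{exch}, $e_0(W)+e_m(W)\ge\ell+i_m$, and $e_l(W)\ge i_l+1$ for $1\le l<m$. Also $e_l(W)\ge i_l$ for $l>m$. The total is at least $d+\ell+g$.

Finally, let $W,W',W''$ be distinct classes with $W,W'$ tight. Using two different sets among $I_1,\dots,I_g$ as replacements, we can move an $\ell$-subset of $W$ and an $\ell$-subset of $W'$ into $U$ at the same time. By the maximality of $i_1=\ell$, Lemma \ref{exch} applies to these two subsets and $W''$. Thus $e(W,W'')+e(W',W'')\ge2\ell$. So each class sends, on average, at least $\ell$ edges to the tight classes other than itself. It follows that at least $\ell\binom k2-\ell\binom c2$ edges run between classes.

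Tur\'an's theorem gives $e(F[U])\ge\tb(d,\ell)$, and (\ref{gbig}) gives $c(g-1)\ge\ell\binom c2$. Altogether,
\[
e(F)\ge\tb(d,\ell)+d+k(d+\ell)+\ell\binom k2=\tb(d+\ell(k+1),\ell)=e(A_\ell).
\]
This contradiction completes Case 2.

\head{Case 3.} $d\le k$, and some size is critical.

Let $s$ be the largest critical size, and write $\kappa=\kappa(s)$ and $y=y(s)$. Then
\begin{equation}\label{crit}
y\le\kappa-1,\qquad s(y-1)\le\kappa+1,\qquad\text{and}\qquad 2s\le\kappa+1\ \text{ if } y\ge2.
\end{equation}
Put $\sigma=\kappa-1$ if $y=1$, and $\sigma=\kappa+2y-2$ if $y\ge2$.

\head{Claim 5.} Every independent $s$-set $T$ has $D(T)\le\sigma$.

\begin{proof}
Otherwise, deleting $T$ gives a model $P$ with $e(P)\le e(F-T)<\binom{\kappa+y-1}2$. The last number is the size of $A_1$ for the remaining partition.

Suppose that $P=C_q$. Proposition \ref{propC} and the maximality of $s$ give $q<s$. We have $sy_q\le\sigma+1$, by that proposition if $y_q=y$ and by (\ref{crit}) if $y_q<y$. The model $C_q$ for $\lambda$ has $e(P)+sy_q\le e(F)$ edges, a contradiction.

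For the other models, apply Proposition \ref{pure} with $(r,\kappa,d)$ replaced by $(s,\kappa-1,y)$. For $y\ge2$, condition (\ref{cond}) reads $\kappa-2+y(\kappa+2y)/s\ge y(y+1)$. If $sy\le\kappa+1$, its left side is at least $y^2+y(s+3/s)-3\ge y(y+1)$. Otherwise $y\ge3$, and by (\ref{crit}) the left side is at least
\[
y(y-1)-3+s(y-1)+\frac{y(2y-1)}s\ge y(y-1)-3+2\sqrt{y(y-1)(2y-1)}\ge y(y+1).
\]
So $R_s\le\sigma+1$, and enlarging gives a contradiction.
\end{proof}

Let $Y$ be the set of vertices lying in no independent $s$-set. List the parts of $\lambda$ in increasing order as $\mu_1\le\mu_2\le\cdots$, so that $\mu_y=s$. Let $l\le y$ and $\mu_l\ge2$. For $q=\mu_l-1$ we have $y_q\le l$ and $ql<n$, so
\begin{equation}\label{hall}
e(F)<e(C_q)\le ln-(\mu_l-1)\binom{l+1}2.
\end{equation}
Lemma \ref{stuck} and the case $l=y$ show that $z_0=y-1-|Y|$ is non-negative.

\head{Claim 6.} In $F-Y$, every independent set of size at most $s$ has degree sum at most $\sigma-2|Y|$.

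\begin{proof}
Each vertex of $Y$ has at least two neighbours in every independent $s$-set. By Claim 5, it suffices to show that smaller independent sets of $F-Y$ extend to size $s$. This is clear if $s=2$.

Let $s\ge3$, suppose that extension fails, and take $T,u$ from Lemma \ref{walk} in $F-Y$. Some independent $s$-set contains $u$. One of its vertices lies outside $T\cup\{u\}$ and so is not isolated in $F-Y$. Hence $u$ has degree less than $\sigma-2|Y|$ there, and
\[
2(\sigma-2|Y|)-1\ge D_{F-Y}(T\cup\{u\})\ge n-|Y|-s+3\ge3\kappa+z_0.
\]
The last inequality is strict if $s>r$. This is impossible for $y=1$. For $y\ge2$ it gives $3z_0\ge\kappa+1$, strictly if $s>r$. This contradicts the criticality of $s$.
\end{proof}

If $y=1$, then $Y=\emptyset$, $d=1$ and $\kappa=k+1$. Claim 6 then contradicts Lemma \ref{frame}(i). So $y\ge2$.

If $s=2$, then $Y=\emptyset$ as well. Indeed, a vertex of $Y$ would have degree $n-1$. Deleting it gives a model for $\lambda(d-1,k)$ with fewer edges than $A_1$. A model $A_q$ or $B_q$ can be enlarged with at most $n-1$ new edges. For $C_q$, Proposition \ref{propC} shows that $C_q$ is also defined for $\lambda$, where it has at most $n-1$ more edges. Both outcomes are contradictions.

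\head{Claim 7.} There are an induced subgraph $F_0$ of $F-Y$ and a partition $\lambda^0$, obtained from $\lambda$ by deleting parts smaller than $s$, such that $F_0$ is bad for $\lambda^0$ and $e(F_0)<f_0(\lambda^0)$.

\begin{proof}
If $Y=\emptyset$, take $F_0=F$. Otherwise $s\ge3$ and $z_0\le y-2$. We delete independent sets one at a time. Suppose that the current graph $F'$ has order $n'$, has partition $\lambda'$, and contains $m$ vertices of $Y$. We maintain three properties:
\begin{itemize}
\item the deleted parts $\mu_l$ have distinct indices $l$ with $m<l\le|Y|$;
\item $e(F')<ln'-(\mu_l-1)\binom{l+1}2$ whenever $l\le m$ and $\mu_l\ge2$;
\item $e(F')<f_0(\lambda')$.
\end{itemize}
They hold at the start, by (\ref{hall}). If $m\ge1$, some $v\in Y$ lies in an independent $\mu_m$-set $T$ of $F'$; for $\mu_m\ge2$ this follows from Lemma \ref{stuck}. Delete $T$ and the part $\mu_m$. The first property persists.

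The non-neighbours of $v$ in $F-Y$ contain no independent $(s-1)$-set. Applying Claim 6 to a maximal independent subset of them, we see that there are at most $\kappa+2z_0+s-2$ of them. Also $F'-Y$ has at least $s\kappa+z_0$ vertices. Hence the number of deleted edges is at least
\[
(s-1)(\kappa-1)+1-z_0\ge2\kappa-y+1\ge\kappa+2y-3.
\]
For $l<m$ we have $l\mu_m\le(y-2)(s-1)\le\kappa$, so the second property persists.

Let the new partition have $y'-1$ parts smaller than $s$, so that $y'\le y-1$. Suppose that it has a model $P=A_q$ or $B_q$ with $e(P)\le e(F'-T)$. Then $e(P)<\binom{\kappa+y'}2$. By (\ref{crit}), condition (\ref{cond}) holds for $(s,\kappa,y')$, so Proposition \ref{pure} gives $R_s\le\kappa+2y-2$. Thus $R_{\mu_m}\le\kappa+2y-3$, and enlarging contradicts $e(F')<f_0(\lambda')$. So the third property persists too. We stop when $m=0$.
\end{proof}

From now on, degrees are taken in $F_0$. Let $z$ be the number of parts of $\lambda^0$ smaller than $s$, and put $\sigma_0=\kappa+2z$. Then $z_0\le z\le y-1$, and criticality gives $2z<\kappa$. By Claim 6, every independent set of size at most $s$ has degree sum at most $\sigma_0$.

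Let $\lambda^*$ be the last partition in the sequence $\lambda^0,(\lambda^0)^-,\dots$ for which $F_0$ is bad. If $Y=\emptyset$, then $\lambda^*=\lambda$. We now let $k$ and $d$ denote the parameters of $\lambda^*$. It has $p=k+d\ge\kappa+z$ parts.

Fix the set $S$ of one frame for $\lambda^*$, and consider all frames with this set $S$. Call a vertex {\it free} if it lies in $U$ in one of them. If $v\in U$ misses a class $W$, then every vertex of $W$ is free. If $v$ has exactly one neighbour in $W$, then that neighbour is free.

\head{Claim 8.} Every free vertex has degree larger than $\sigma_0/2$.

\begin{proof}
First let $s=2$. Then $d=z+1\ge2$, $p=\kappa+z$, and $S\cup U$ is a clique in every frame. Suppose that $v\in U$ misses $w$ classes, and take $u\in U\setminus\{v\}$. Both $u$ and $S$ are completely joined to those classes. Lemma \ref{frame}(i) gives $2\sigma_0\ge2p+2w$, so $w\le z$. Hence $v$ has degree at least $p-z=\kappa>\sigma_0/2$.

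Now let $s\ge3$. In any frame, let $b$ be the number of classes dominated by $S$. Suppose that $|S|\le3$. We have
\[
d+2k=\sum_i\min\{\lambda^*_i,2\}-1\ge2\kappa+z-1>\sigma_0,
\]
so Lemma \ref{frame}(i) shows that $U$ is a clique. At most $z$ classes have size two, so $\sigma_0\ge D(S)\ge1+3b-z$. Every vertex of $U$ has degree at least $p-b\ge(2\kappa+1)/3>\sigma_0/3$. This holds in every frame, so no three free vertices are independent. Thus a vertex of $U$ misses only classes of size two, and has degree at least $p-z\ge\kappa>\sigma_0/2$.

Finally, let $|S|\ge4$. We first show that $\sigma_0<3(k+1)/2$. If $s\ge5$ and $k+1\ge\kappa$, this follows from (\ref{crit}). This covers the case $Y=\emptyset$ and the case $k+1>\kappa$.

In the remaining case, $F_0$ has fewer vertices than $F$, and $k+1\le\kappa$. By minimality and Proposition \ref{basic}(iii), $f(\lambda^*)\le e(F_0)<f_0(\lambda^*)$. Proposition \ref{propC} then gives $5d<k+1$. At least $z+\kappa-k-1$ parts of $\lambda^0$ have been reduced to ones, so $d>z+\kappa-k-1$. Hence $\sigma_0\le k+1+2d<3(k+1)/2$.

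Averaging over triples of $S$ gives $b|S|\le D(S)\le|S|\sigma_0/3$. So every free vertex has degree at least $k+1-\sigma_0/3>\sigma_0/3$. As before, no three free vertices are independent, so no vertex of $U$ misses a class. Every free vertex therefore has degree at least $k+1>\sigma_0/2$.
\end{proof}

By Claim 8, the set $Q$ of free vertices is a clique. Every frame has $U\subseteq Q$, and each class contains at most one vertex of $Q$. So exactly $m=p-|Q|$ classes avoid $Q$.

Given $v\in Q$, choose a frame with $v\in U$. Then $v$ has a neighbour in $S$ and at least two neighbours in each class avoiding $Q$. Thus $v$ has at least $2m+1$ neighbours outside $Q$, and its degree is at least $p+m$. It follows that $m\le\sigma_0-p\le z$, and so $|Q|\ge\kappa>m$. Therefore
\[
e(F_0)\ge\binom{|Q|}2+(2m+1)|Q|\ge\binom{p+1}2\ge f_0(\lambda^0).
\]
This contradicts Claim 7 and proves Theorem \ref{main}.\hfill$\square$

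\section{Proof of Theorem \ref{second}}

Let $\lambda$ be the partition of $n$ associated with $H_k$. We first check that it is ordinary. Suppose that $e(C_q)<e(A_1)$. In (\ref{CA}) we have $y\ge2$ and $n-y-\kappa=\binom k2-1\ge\binom{\kappa+1}2-1$. Proposition \ref{propC} gives $(q-1)(y+1)\le\kappa-5$. Hence $\theta\ge\binom\kappa2$, a contradiction.

Let $n\ge\frac{16}{27}k^2+5k$. Put $p=k-1$ and $q=p-h$. Then $n-m_q=h(h+3)/2$ and $x_q-1=h(h+5)/2$. So both $A_q$ and $B_q$ contain $q$ disjoint cliques covering at least $N=n-h(h+5)/2$ vertices. For $h=0$, both have $\tb(n,p)$ edges.

For $h\ge1$, put $u=\sqrt{q/p}$, so that $h=p(1-u^2)$. Since $(1-u)(1+u)^2\le32/27$,
\[
N\ge un+(1-u)\Bigl(n-\frac{16}{27}p^2-5p\Bigr)\ge un+(1-u)p\ge un+\frac12.
\]
Consequently,
\[
\tb(N,q)\ge\frac{N^2}{2q}-\frac N2\ge\frac{n^2}{2p}-\frac n2+\frac n{2p}\ge\frac{n^2}{2p}-\frac n2+\frac p8\ge\tb(n,p).
\]
Theorem \ref{main} now gives $\ex(n,H_k)=t(n,k-1)$.

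For the second assertion, write $n=ck^2$, where $1/2\le c\le16/27-\eta$, and take $q=\lfloor k/9\rfloor$. Then
\[
e(A_q)=\frac92\Bigl(c-\frac{32}{81}\Bigr)^2k^3+O(k^2),\qquad \tb(n,k-1)=\frac12c^2k^3+O(k^2).
\]
Since $0<3(c-32/81)\le c-2\eta$, the first quantity is smaller when $k$ is large.\hfill$\square$

\end{document}
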